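\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{ques}[theorem]{Question}
\newtheorem{result}{Main Result}
\renewcommand{\theresult}{\Alph{result}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\rs}{\widehat{\mathbb{C}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\rbif}{r_{\mathrm{bif}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\CV}{CV}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Poly}{Poly}

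\begin{document}

\title{On the density of hyperbolicity for non-autonomous\\ and random iterations of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the non-autonomous version of the density of hyperbolicity conjecture. Every bounded sequence of rational maps can be made uniformly hyperbolic by composing its terms with uniformly small rotations. For polynomials it suffices to add uniformly small constants. In particular, the hyperbolic components are dense in the parameter space $\ell^\infty(\CC)$ of the sequences $z^2+c_n$. Density also holds for random dynamical systems over every invertible aperiodic base. For continuous systems over a homeomorphism of a totally disconnected compact space, only the periodic orbits of the base can obstruct it. Invertibility is essential: for uniform noise around a superattracting parameter, approximation over the one-sided shift fails exactly beyond the bifurcation radius.
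\end{abstract}

\section{Introduction}
\subsection{Background}
Let $(f_n)$ be a sequence of rational maps of degree at least two, and write $f_{m,n}=f_n\circ\dots\circ f_{m+1}$. The \emph{iterated Julia set} $J_m$ is the set of points near which $\{f_{m,n}\}_{n>m}$ is not normal. The sequence is \emph{bounded} if its terms stay in a compact set of rational maps. A bounded sequence is \emph{hyperbolic} if there exist $C>0$ and $\lambda>1$ such that, in the spherical metric,
\begin{equation}\label{eq:hyp}
\|Df_{m,n}(z)\|\ge C\lambda^{n-m}\qquad\text{for all } m<n \text{ and } z\in J_m .
\end{equation}
The question of this paper is whether every bounded sequence is a uniform limit of hyperbolic ones. It is the non-autonomous form of the density of hyperbolicity conjecture, which goes back to Fatou; see \cite{McM94}.

Non-autonomous and random iteration was developed by Forn\ae ss and Sibony \cite{FS91} and by Br\"uck, B\"uger, and Reitz \cite{BBR99}, and in fibered form by Sester \cite{Ses99} and Jonsson \cite{Jon00}. For polynomial sequences, Comerford showed that hyperbolicity is open in the uniform topology and that Julia sets move holomorphically over each hyperbolic component \cite{Com06,Com08}. He later disproved the non-autonomous version of the no invariant line fields conjecture \cite{Com13}. In the closing remarks of that paper he asks whether his example could also refute the conjecture of density of hyperbolicity for quadratic sequences, although he considers this unlikely.

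The closest positive results concern averaged or almost sure behavior. Sumi proved that mean stable systems are dense among i.i.d.\ random polynomial systems \cite{Sum13}. Watanabe \cite{Wat} studied $z^2+c_n$ with $c_n$ independent and uniformly distributed on a closed disk $\Db(c,r)$, and introduced the bifurcation radius $\rbif(c)$. Suppose that the interior of the disk contains a superattracting parameter. He showed that all sample sequences are hyperbolic if $r<\rbif(c)$. For $r>\rbif(c)$ he showed that almost every Julia set is totally disconnected, extending a theorem of Lech and Zdunik \cite{LZ22}. In the latter regime the system is mean stable, but it does not satisfy \eqref{eq:hyp}.

The difficulty is that new critical orbits are born at every step, and each perturbation moves all the older ones. The argument of Ma\~n\'e, Sad, and Sullivan \cite{MSS83} relies on the finiteness of the critical set, so it does not even give density of stability here. Moreover, density is known to fail in neighboring settings. Dom\'inguez and Ponce found robustly non-hyperbolic fibered quadratic polynomials \cite{DP23}, and Dujardin found robust bifurcations of endomorphisms of $\mathbb{P}^k$, $k\ge2$ \cite{Duj17}.

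\subsection{Main results}
Our first result settles the question for all degrees.

\begin{result}[Theorem \ref{th:A}]\label{mr:A}
Let $\K$ be a compact set of rational maps of degree at least two, let $\eps>0$, and let $(f_n)$ be any sequence in $\K$.
\begin{enumerate}[(1)]
\item There are rotations $M_n$ of the sphere, through angles at most $\eps$, such that $(M_n\circ f_n)$ is hyperbolic.
\item If $\K$ consists of polynomials, there are constants $|u_n|\le\eps$ such that $(f_n+u_n)$ is hyperbolic.
\end{enumerate}
The constants $C$ and $\lambda$ depend only on $\K$ and $\eps$. Hyperbolicity is open and dense, in the uniform topology, among bounded sequences of rational maps and among bounded sequences of polynomials.
\end{result}

\begin{cor}[Corollary \ref{cor:stable}]
In the parameter space $\ell^\infty(\CC)$ of the sequences $z^2+c_n$, the union of the hyperbolic components is dense. It coincides with the set of $J$-stable sequences.
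\end{cor}

Our perturbation of a constant sequence is in general not constant. We neither use nor prove the autonomous conjecture.

Next we consider stationary perturbations. Let $\F$ be one of the families $\Rat_d$, $\Poly_d$, or $\{z^d+c\}$, where $d\ge2$ is the degree. A \emph{system} over a map $\sigma\colon X\to X$ is a map $X\ni x\mapsto f_x\in\F$ with relatively compact image. It is \emph{hyperbolic} if the sequences $(f_{\sigma^{n-1}x})_n$, $x\in X$, satisfy \eqref{eq:hyp} with common constants.

\begin{result}[Theorems \ref{th:B} and \ref{th:continuum}]\label{mr:B}
The following hold.
\begin{enumerate}[(1)]
\item Let $\sigma$ be a Borel automorphism of a standard Borel space, without periodic points. Then every Borel system is a uniform limit of hyperbolic Borel systems.
\item Let $\sigma$ be a homeomorphism of a totally disconnected compact metric space. A continuous system is a uniform limit of continuous hyperbolic systems if and only if its restriction to each periodic orbit is a limit of hyperbolic systems over that orbit.
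\item Let $\sigma$ be a homeomorphism of a compact metric space which is not totally disconnected, and let $\F=\Rat_d$ or $\Poly_d$ with $d\ge4$. Then hyperbolicity is not dense among continuous systems.
\end{enumerate}
\end{result}

After discarding a null set, (1) applies to every invertible aperiodic measure-preserving transformation of a standard probability space. By (2), hyperbolicity is dense over every aperiodic homeomorphism of a Cantor set. Over a periodic orbit the question is an autonomous one, and over a fixed point it is exactly the classical conjecture.

Our last result shows that invertibility is needed. It also gives a new meaning to the bifurcation radius.

\begin{result}[Theorem \ref{th:C}]\label{mr:C}
Suppose that the interior of $\Db(c,r)$ contains a superattracting parameter. Over the one-sided shift on $\Db(c,r)^{\NN}$, the system $z^2+\omega_1$ is a uniform limit of almost everywhere hyperbolic Borel systems $z^2+\omega_1+u(\omega)$ if and only if $r\le\rbif(c)$.
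\end{result}

Thus, for every $r$, an arbitrarily small stationary correction of two-sided noise produces uniform hyperbolicity. Beyond the bifurcation radius, such a correction has to depend on the past of the noise.

\subsection{Structure of the paper}
Section \ref{sec:pre} characterizes hyperbolicity by trapping regions. Section \ref{sec:words} contains the core of the proof. We perturb an arbitrary block of $n$ maps so that its composition contracts strongly outside a set of area $n^{-2}$. The preceding block has only $O(n)$ critical values, so one more small perturbation moves all of them off this set. A strongly contracted orbit ends near a critical value of the current block. Old critical orbits therefore merge with new ones, and the number of points to be controlled never grows. Section \ref{sec:main} derives the main results, and Section \ref{sec:conc} lists open problems.

Several ingredients have precedents. Contraction caused by complex noise is a theme of \cite{FS91,Sum13}, and the moment estimate in Proposition \ref{prop:flat} is related to the exponential escape estimates of \cite{BBR99,LZ22,Wat}. Steering by small rotations resembles Millionshchikov's method for linear systems \cite{Mil69}. The markers in Theorem \ref{th:B} come from the usual greedy construction \cite{Kri82,KST99}. The mechanism of Theorem \ref{th:C} is similar to the blenders used in \cite{Duj17}.

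\section{Preliminaries}\label{sec:pre}
\subsection{Setting and notations}
We give $\rs$ the metric $2|dz|/(1+|z|^2)$, which has diameter $\pi$. The distance $\dist$, the open neighborhoods $B(z,t)$ and $B(E,t)$, and the norms $\|Df\|$ refer to this metric. Spherical area is normalized by $\area(\rs)=1$. The space $\Rat$ of rational maps of degree at least two carries the uniform distance. We write $\CV(f)$ for the set of critical values of $f$, so that $\CV(g\circ f)=\CV(g)\cup g(\CV(f))$.

Unless stated otherwise, sequences are indexed by $\ZZ$. To apply our density theorem to a one-sided sequence, extend it to the left by repeating its first term. The sets $J_m$ are compact and satisfy $J_m=f_{m,n}^{-1}(J_n)$. They are non-empty because $\deg f_{m,n}\to\infty$.

\begin{setting}\label{setting}
We fix a compact set $\K\subset\Rat$ and a group $\Gamma$, in one of two ways.
\begin{itemize}
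\item[(R)] $\Gamma$ is the group of rotations of the sphere.
\item[(T)] $\K$ consists of polynomials and $\Gamma$ is the group of translations $z\mapsto z+u$.
\end{itemize}
For $M\in\Gamma$ put $|M|=\max_z\dist(M(z),z)$. An \emph{$\eps$-perturbation} of $f$ is a map $M\circ f$ with $M\in\Gamma$ and $|M|\le\eps$. Sequences are perturbed term by term. We always take $\eps\le1/2$.

Let $\K'$ be the compact set of all $1/2$-perturbations of members of $\K$. Fix $L\ge2$ and $\kappa$ such that $\|Df\|\le L$ and $\#\CV(f)\le\kappa$ for all $f\in\K'$.
\end{setting}

We have $|M\circ M'|\le|M|+|M'|$. A translation with $|M|\le1/2$ satisfies $|u|\le|M|\le2|u|$ and $\|DM\|\le e^{|u|}\le2$.

A \emph{word} of length $n$ is a finite sequence $(f_1,\dots,f_n)$ in $\K'$. Its \emph{product} is $G=f_n\circ\dots\circ f_1$. Although $\deg G$ is exponentially large,
\begin{equation}\label{eq:count}
\#\CV(G)\le\kappa n .
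\end{equation}

\subsection{Hyperbolicity and traps}
For an open set $\Omega$ omitting at least three points, let $\rho_\Omega$ be the density of the hyperbolic metric of its components with respect to the spherical metric. The next lemma uses the argument of Earle and Hamilton \cite{EH70}.

\begin{lemma}\label{lem:margin}
For every $t\in(0,\pi)$ there exist $C_0\ge1$ and $\theta<1$ with the following properties. Let $\Omega$ be an open set disjoint from some ball of radius $t$.
\begin{enumerate}[(1)]
\item We have $\rho_\Omega\ge1/C_0$, and $\rho_\Omega(z)\le C_0$ whenever $B(z,t)\subset\Omega$.
\item If $\Omega'$ is open and $B(\Omega',t)\subset\Omega$, then $\rho_\Omega\le\theta\rho_{\Omega'}$ on $\Omega'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows by comparison with round disks. For (2), rotate so that $\Omega\subset\{|z|<R\}$ with $R=\cot(t/2)$. The Euclidean $t/2$-neighborhood of $\Omega'$ lies in $\Omega$. Given $z\in\Omega'$, let $\varphi\colon\mathbb{D}\to\Omega'$ be a universal covering of a component with $\varphi(0)=z$. Then $\varphi+\frac{t}{4R}(\varphi-z)$ maps $\mathbb{D}$ into $\Omega$. The Schwarz lemma gives (2) with $\theta=(1+\frac{t}{4R})^{-1}$.
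\end{proof}

\begin{definition}
A \emph{$(t,T)$-trap} for a sequence $(f_n)$ consists of integers $n_i$ and sets $U_i\subset\rs$, $i\in\ZZ$, such that $1\le n_{i+1}-n_i\le T$ and the maps $G_i=f_{n_i,n_{i+1}}$ satisfy the following.
\begin{enumerate}[(a)]
\item Each $U_i$ is disjoint from some ball of radius $t$.
\item $B\bigl(G_i(U_i)\cup\CV(G_i),\,t\bigr)\subset U_{i+1}$ for every $i$.
\end{enumerate}
\end{definition}

Criteria of the following kind are known for polynomials \cite{Ses99,Com06}. We include a proof because we need rational maps and uniform constants.

\begin{prop}\label{prop:trap}
A sequence in $\K'$ is hyperbolic if and only if it has a trap. If it has a $(t,T)$-trap, then the constants in \eqref{eq:hyp} depend only on $t$, $T$, and $L$, and
\[
\dist(\CV(f_{m,n}),J_n)\ge tL^{-T}\qquad\text{for all }m<n.
\]
Hyperbolicity is an open condition in the uniform topology.
\end{prop}

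\begin{proof}
Suppose that there is a trap, and put $E_{i+1}=G_i(U_i)\cup\CV(G_i)$. The maps $f_{n_i,n_j}$, $j>i$, send the open set $B(E_i,t)$ into $U_j$. By (a), they are uniformly bounded there up to rotations of the target, so they form a normal family. The intermediate compositions differ from these by $L^T$-Lipschitz maps. Hence $\dist(E_i,J_{n_i})\ge t$. If $j$ is the first index with $n_j\ge n$, then $f_{n,n_j}$ maps $\CV(f_{m,n})$ into $E_j$ and $J_n$ onto $J_{n_j}$. This gives the distance estimate.

Put $\Omega_i=\{z:\dist(z,E_i)>t/2\}$ and $\Omega_i'=G_i^{-1}(\Omega_{i+1})$. The set $\Omega_i'$ contains $J_{n_i}$ and is disjoint from $U_i\supset B(E_i,t)$. Thus $B(\Omega_i',t/2)\subset\Omega_i$. The map $G_i\colon\Omega_i'\to\Omega_{i+1}$ is a covering, hence a local hyperbolic isometry. Lemma \ref{lem:margin}, applied with $t/2$, yields $\|Df_{n_i,n_j}\|\ge C_0^{-2}\theta^{-(j-i)}$ on $J_{n_i}$. Given $m<n$ and $z\in J_m$, take the shortest interval $[n_i,n_j]$ containing $[m,n]$ and apply this at a preimage of $z$. We obtain
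\[
\|Df_{m,n}(z)\|\ge L^{-2T}C_0^{-2}\theta^{-(n-m)/T}.
\]

Conversely, assume \eqref{eq:hyp}. Choose $T$ with $\|Df_{m,m+T}\|\ge4$ on $J_m$ for all $m$. By compactness there is $\delta>0$ such that $\|Df_{m,m+T}\|\ge3$ on $B(J_m,\delta)$ for all $m$. Let $0<u\le\delta$, and join a point $y\in J_{m+T}$ to a point $w$ by a path of length less than $3u$. All preimages of $y$ lie in $J_m$ and are simple. The lifts of the path starting from them have length less than $u$ and meet no critical point. They therefore end at distinct points, which exhaust the preimages of $w$. Thus
\begin{equation}\label{eq:repel}
B(J_{m+T},3u)\cap\CV(f_{m,m+T})=\emptyset,\qquad f_{m,m+T}^{-1}\bigl(B(J_{m+T},3u)\bigr)\subset B(J_m,u).
\end{equation}
Hence $n_i=iT$ and $U_i=\rs\setminus B(J_{iT},\delta)$ form a $(\delta,T)$-trap.

Finally, a composition of at most $T$ maps and its set of critical values depend continuously on these maps. By compactness, a $(t,T)$-trap is a $(t/2,T)$-trap for every sufficiently close sequence.
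\end{proof}

\section{Perturbation of finite words}\label{sec:words}
Throughout this section we work in Setting \ref{setting}. Constants may depend on $\K$ and $\Gamma$, but never on the word.

\subsection{Merging and steering}
The first lemma is a quantitative form of Fatou's principle that contraction requires a critical orbit. Its constant is independent of the length of the word.

\begin{lemma}\label{lem:merge}
If $G$ is the product of a non-empty word, then for every $z\in\rs$,
\[
\dist(G(z),\CV(G))\le6L\,\|DG(z)\|.
\]
\end{lemma}

\begin{proof}
Let $t$ be the left-hand side. We may assume $t>0$, and $t<\pi$ because $G$ has at least two critical values. Rotate the source and the target so that $z=\infty$ and $G(z)=0$. Then $G$ has a univalent inverse branch $\varphi(w)=a/w+O(1)$ on the disk $|w|<\tau=\tan(t/2)$, where $|a|=\|DG(z)\|$. Let $E$ be the complement of the image of $\varphi$. By Koebe's theorem for the exterior of the unit disk, applied to $\zeta\mapsto\varphi(\tau/\zeta)$, the compact set $E$ lies in a Euclidean disk of radius $2|a|/\tau$. Its spherical diameter is thus at most $8|a|/\tau\le16|a|/t$.

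The first map $f_1$ of the word is injective on the image of $\varphi$ and has degree at least two. Hence every regular value of $f_1$ has a preimage in $E$, and $f_1(E)=\rs$. It follows that $\pi\le16L|a|/t$.
\end{proof}

An \emph{$\eta$-chain} for a word $(f_1,\dots,f_m)$ is a sequence $z_0,\dots,z_m$ with $\dist(f_j(z_{j-1}),z_j)<\eta$ for all $j$. We call the passage from $f_j(z_{j-1})$ to $z_j$ a \emph{jump}. The next lemma says that an orbit which is not contracted can be steered anywhere.

\begin{lemma}\label{lem:steer}
For all $\eta,\beta\in(0,1)$ there exists $m_0(\eta,\beta)$ with the following property. Let $G$ be the product of a word of length $m\ge m_0(\eta,\beta)$, and suppose $\|DG(z)\|>\beta$. Then every point of $\rs$ is the endpoint of an $\eta$-chain starting at $z$.
\end{lemma}

\begin{proof}
Put $R_0=\{z\}$ and $R_j=B(f_j(R_{j-1}),\eta)$, and suppose that $R_m\ne\rs$. If $w\notin R_j$ and $f_j(w')=w$, then $R_{j-1}$ is disjoint from $B(w',\eta/L)$. By descending induction, each of the open sets $R_1,\dots,R_{m-1}$ is disjoint from a ball of radius $t=\eta/L$.

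For $2\le j\le m-1$, apply the Schwarz lemma and Lemma \ref{lem:margin} (2) with $\Omega'=f_j(R_{j-1})$ and $\Omega=R_j$. They show that $f_j\colon R_{j-1}\to R_j$ contracts the hyperbolic metric by the factor $\theta$. By Lemma \ref{lem:margin} (1), we get $\|DG(z)\|\le L^2C_0^2\theta^{m-2}$. This is at most $\beta$ when $m$ is large.
\end{proof}

\subsection{Flat words}
\begin{definition}
For a word of length $n$ with product $G$, put
\[
Z(G)=\bigl\{z\in\rs:\ \|DG\|>e^{-5\sqrt n}\text{ at some point of }B(z,e^{-\sqrt n})\bigr\}.
\]
The length $n$ will be clear from the context. The word is \emph{flat} if $\area(Z(G))\le n^{-2}$.
\end{definition}

\begin{prop}\label{prop:flat}
For every $\eps\in(0,1/2]$ there exists $N_1(\eps)$ such that every word in $\K$ of length $n\ge N_1(\eps)$ has a flat $\eps$-perturbation.
\end{prop}

\begin{proof}
Let $(f_1,\dots,f_n)$ be a word in $\K$. All constants chosen below depend only on $\K$, $\Gamma$, and $\eps$.

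\emph{Step 1: one attracting orbit.} We find an integer $k$, an $\eps/2$-perturbation $(g_1,\dots,g_n)$, and an orbit $y_j=g_j(y_{j-1})$ such that
\begin{equation}\label{eq:attr}
\|Dg_{jk,(j+1)k}(y_{jk})\|\le1/8\qquad\text{whenever }(j+1)k\le n .
\end{equation}
In case (T), take $k=1$, $g_j=f_j$, and $y_j=\infty$.

In case (R), take $k=m_0(\eps/2,1/(8L))+1$ and any $y_0$. Suppose that $y_{jk}$ has been defined. If the product of the next $k-1$ maps has derivative of norm at most $1/(8L)$ at $y_{jk}$, leave the next $k$ maps unchanged. Otherwise, Lemma \ref{lem:steer} gives an $\eps/2$-chain for these $k-1$ maps from $y_{jk}$ to a critical point of $f_{(j+1)k}$. Realize each jump by a rotation through an angle less than $\eps/2$, and leave $f_{(j+1)k}$ unchanged. The derivative in \eqref{eq:attr} is then zero. The maps left over at the end are not changed.

By compactness there are $s>0$ and $\eta\in(0,\eps/2]$ such that the product $F$ of any $\eta$-perturbation of $(g_{jk+1},\dots,g_{(j+1)k})$ satisfies
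\begin{equation}\label{eq:basin}
\|DF\|\le1/4\ \text{ on }B(y_{jk},s),\qquad F(B(y_{jk},s))\subset B(y_{(j+1)k},s/2).
\end{equation}

\emph{Step 2: steering towards this orbit.} Choose $\eta'\in(0,s/4)$ so small that every jump from $w$ to $w'$ of length less than $\eta'$ is realized by some $M\in\Gamma$ with $|M|\le\eta$. In case (T) we require this only for $w\notin B(\infty,s/2)$. Let $m\ge m_0(\eta',1/4)$ be a multiple of $k$. Cut $(g_1,\dots,g_n)$ into $r=\lfloor n/m\rfloor$ \emph{segments} of length $m$, followed by a remainder. Put $A_i=B(y_{im},s)$. We claim that there is a finite set $\mathcal N\subset\{M\in\Gamma:|M|\le\eta\}$, independent of the word, with the following property.
\begin{itemize}
\item[(S)] If $\|Dg_{(i-1)m,im}(z)\|>1/4$, then the perturbation of the $i$-th segment by some element of $\mathcal N^m$ maps $z$ into $A_i$.
\end{itemize}
Indeed, Lemma \ref{lem:steer} gives an $\eta'$-chain from $z$ to $y_{im}$. In case (R), realize all its jumps. In case (T) the chain ends at $\infty$, so some jump starts in $B(\infty,s/2)$. Realize the jumps before the first such one, and use the identity from then on. In both cases, by \eqref{eq:basin}, we obtain an $\eta$-perturbation which maps $z$ into $B(y_{im},s/2)$. If $\mathcal N$ is a sufficiently fine net, replacing each $M$ by a nearest element of $\mathcal N$ moves the endpoint by less than $s/2$. This proves (S).

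\emph{Step 3: a random perturbation.} Put $\Lambda=L^m$ and choose $q\in(0,1)$ with
\begin{equation}\label{eq:q}
q\log\Lambda<(1-q)\log2 .
\end{equation}
Treat the segments independently. With probability $1-q$ leave a segment unchanged, and with probability $q$ perturb it by a uniformly chosen element of $\mathcal N^m$. Each element is thus used with probability at least $\gamma=q(\#\mathcal N)^{-m}$. Leave the remainder unchanged. The result is a random $\eps$-perturbation of the original word. Let $G$ be its product, and let $F_i$ be the product of its $i$-th segment.

Fix $z=z_0\in\rs$ and put $z_i=F_i(z_{i-1})$. Define
\[
\lambda_i=\begin{cases}1/2&\text{if }\|DF_i(z_{i-1})\|\le1/4,\\ \Lambda&\text{otherwise,}\end{cases}
\qquad
W_i=\begin{cases}1/2&\text{if }z_i\in A_i,\\ 1&\text{otherwise.}\end{cases}
\]
By \eqref{eq:basin}, we always have $W_i\le W_{i-1}$. Let $\alpha>0$, and let $\mathbb E_{i-1}$ denote expectation conditioned on the first $i-1$ segments. If $\|Dg_{(i-1)m,im}(z_{i-1})\|\le1/4$, then
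\[
\mathbb E_{i-1}[\lambda_i^\alpha W_i]\le\bigl((1-q)2^{-\alpha}+q\Lambda^\alpha\bigr)W_{i-1}.
\]
Otherwise $W_{i-1}=1$ by \eqref{eq:basin}, and (S) gives
\[
\mathbb E_{i-1}[\lambda_i^\alpha W_i]\le\Lambda^\alpha(1-\gamma/2)\,W_{i-1}.
\]
For small $\alpha$ both factors are less than one, the first by \eqref{eq:q}. Fix such an $\alpha$ and let $\tau<1$ be the larger factor. With $\Pi_0=1$ and $\Pi_i=\lambda_1\cdots\lambda_i$, we obtain
\begin{equation}\label{eq:moment}
\mathbb E[\Pi_i^\alpha]\le2\,\mathbb E[\Pi_i^\alpha W_i]\le2\tau^i\qquad(0\le i\le r).
\end{equation}

\emph{Step 4: from points to balls.} By compactness there is $s_0>0$ such that, for the product $F$ of any word of length $m$, the inequality $\|DF(y)\|\le1/4$ implies $\|DF\|\le1/2$ on $B(y,s_0)$. Thus $\|DF_i\|\le\lambda_i$ on $B(z_{i-1},s_0)$.

Suppose that $e^{-\sqrt n}\,\Pi_i\le s_0$ for $0\le i<r$. By induction, $\|D(F_i\circ\dots\circ F_1)\|\le\Pi_i$ on $B(z,e^{-\sqrt n})$ for all $i\le r$. Hence $\|DG\|\le\Lambda\Pi_r$ on this ball. Markov's inequality and \eqref{eq:moment} now give
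\begin{align*}
\mathbb P\bigl(z\in Z(G)\bigr)
&\le\sum_{i<r}\mathbb P\bigl(\Pi_i>s_0e^{\sqrt n}\bigr)+\mathbb P\bigl(\Lambda\Pi_r>e^{-5\sqrt n}\bigr)\\
&\le\frac{2s_0^{-\alpha}}{1-\tau}\,e^{-\alpha\sqrt n}+2\Lambda^\alpha e^{5\alpha\sqrt n}\tau^{\lfloor n/m\rfloor}.
\end{align*}
The last expression is independent of $z$ and of the word, and it is at most $n^{-2}$ for large $n$. Integrating over $z$ gives $\mathbb E[\area(Z(G))]\le n^{-2}$. Therefore some outcome is flat.
\end{proof}

\subsection{Gluing}
\begin{lemma}\label{lem:junction}
For every $\eps\in(0,1/2]$ there exists $N_2(\eps)$ with the following property. Let $G'$ be the product of a flat word of length $n'\ge N_2(\eps)$, and let $G$ be the product of any word of length at most $20n'$. Then there is $M\in\Gamma$ with $|M|\le\eps$ and $M(\CV(G))\cap Z(G')=\emptyset$.
\end{lemma}

\begin{proof}
In case (R), the image of a given point under a Haar-random rotation is uniformly distributed. By \eqref{eq:count}, the rotations that send some point of $\CV(G)$ into $Z(G')$ have Haar measure at most $20\kappa/n'$. For large $n'$ this is less than the measure of $\{|M|\le\eps\}$.

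In case (T), there is $s>0$ such that $\|Df\|\le1/4$ on $B(\infty,s)$ for all $f\in\K'$. Then $\|DG'\|\le4^{-n'}$ on this ball. For large $n'$, the set $Z(G')$ is therefore disjoint from $B(\infty,s/2)$. In particular it does not contain $\infty$, and its Euclidean area is $O(n'^{-2})$. The numbers $u$ for which $\CV(G)+u$ meets $Z(G')$ form a set of Lebesgue measure $O(1/n')$. For large $n'$ this set does not cover $\{|u|\le\eps/2\}$.
\end{proof}

\begin{prop}\label{prop:glue}
There exists $N_3$ with the following property. Let a sequence in $\K'$ be cut into consecutive blocks of lengths $l_i\in[N_3,T]$, $i\in\ZZ$, with $1/20\le l_{i+1}/l_i\le20$. Suppose that the product of the $i$-th block is $M_i\circ G_i$, where $G_i$ is the product of a word of length $l_i$, $M_i\in\Gamma$, $|M_i|\le1/2$, and
\begin{equation}\label{eq:link}
M_i(\CV(G_i))\cap Z(G_{i+1})=\emptyset\qquad\text{for all }i.
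\end{equation}
Then the sequence has an $(e^{-\sqrt T}/2,\,T)$-trap.
\end{prop}

\begin{proof}
Put $V_{i+1}=\CV(M_i\circ G_i)=M_i(\CV(G_i))$ and $U_i=B(V_i,e^{-\sqrt{l_i}})$. By \eqref{eq:link}, we have $\|D(M_i\circ G_i)\|\le2e^{-5\sqrt{l_i}}$ on $U_i$. By Lemma \ref{lem:merge}, the distance from any point of $M_i\circ G_i(U_i)$ to $V_{i+1}$ is at most
\[
12Le^{-5\sqrt{l_i}}\le\tfrac12e^{-\sqrt{20l_i}}\le\tfrac12e^{-\sqrt{l_{i+1}}},
\]
provided that $N_3$ is large. This gives condition (b).

The set $V_i$ has at most $20\kappa l_i$ points. For large $N_3$, the set $B(V_i,2e^{-\sqrt{l_i}})$ therefore has area less than one. The ball of radius $e^{-\sqrt{l_i}}$ around a point outside it is disjoint from $U_i$. This gives condition (a).
\end{proof}

From now on we write
\[
N=N(\K,\eps)=\max\{N_1(\eps/2),\,N_2(\eps/2),\,N_3,\,2\},
\]
where $N_1$, $N_2$, and $N_3$ are taken to be integers.

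\section{Main results on density}\label{sec:main}
\subsection{Bounded sequences}
The following theorem and the openness statement of Proposition \ref{prop:trap} give Main Result \ref{mr:A}.

\begin{theorem}\label{th:A}
In Setting \ref{setting}, let $\eps\in(0,1/2]$. Every sequence in $\K$ has a hyperbolic $\eps$-perturbation, with constants depending only on $\K$ and $\eps$. If the sequence has a period $p\ge N$, then the perturbation can be chosen with period $p$.
\end{theorem}

\begin{proof}
Cut the sequence into blocks with lengths in $[N,2N]$. Using Proposition \ref{prop:flat}, replace each block by a flat $\eps/2$-perturbation, with product $G_i$. Lemma \ref{lem:junction} gives $M_i$ with $|M_i|\le\eps/2$ satisfying \eqref{eq:link}. Post-compose the last map of the $i$-th block with $M_i$. The result is an $\eps$-perturbation of the original sequence. By Propositions \ref{prop:glue} and \ref{prop:trap}, it is hyperbolic with uniform constants. In the periodic case, make all cuts and choices periodically.
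\end{proof}

In particular, for every $f\in\K$ and every $p\ge N$, there are $|M_j|\le\eps$ such that $M_p\circ f\circ\dots\circ M_1\circ f$ is a hyperbolic rational map.

Write $Q_c(z)=z^2+c$, and identify $\omega=(c_n)_{n\ge1}\in\ell^\infty(\CC)$ with the sequence $(Q_{c_n})$. We call $\omega$ \emph{$J$-stable} if, for every $\omega'=(c_n')$ in a neighborhood of $\omega$, there are homeomorphisms $\varphi_n\colon J_n(\omega)\to J_n(\omega')$ with $\varphi_n\circ Q_{c_n}=Q_{c_n'}\circ\varphi_{n-1}$.

\begin{cor}\label{cor:stable}
The hyperbolic sequences form an open and dense subset of $\ell^\infty(\CC)$. A sequence in $\ell^\infty(\CC)$ is $J$-stable if and only if it is hyperbolic.
\end{cor}

\begin{proof}
Density is case (T) of Theorem \ref{th:A}. For the rest we use three results of Comerford on one-sided sequences. Hyperbolicity is open \cite{Com06}. Two sequences in the same connected component of the hyperbolic set are conjugate on their iterated Julia sets \cite[Theorem 6.1]{Com08}. A sequence is hyperbolic if its critical orbits stay at a uniformly positive distance from the iterated Julia sets \cite[Theorem 3.3]{Com08}. The first two results show that hyperbolic sequences are $J$-stable.

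Conversely, suppose that every sequence within $\eps$ of $\omega$ is conjugate to $\omega$ on the iterated Julia sets. By density, one of them is hyperbolic, so its maps $J_{n-1}\to J_n$ are exactly two-to-one. This property is invariant under conjugacy. Hence no sequence within $\eps$ of $\omega$ has the critical point $0$ in any of its iterated Julia sets. Now suppose that $Q_{c_n}\circ\dots\circ Q_{c_{m+1}}(0)$ is at Euclidean distance less than $\eps$ from $J_n(\omega)$. Changing $c_n$ alone does not change $J_n$, and such a change can move this point into $J_n$. Then $0\in J_m$ for the new sequence, a contradiction. The third result shows that $\omega$ is hyperbolic.
\end{proof}

\subsection{Random and fibered systems}
To obtain a stationary perturbation, we must cut the orbits of the base into blocks in an equivariant way. This cannot be done continuously near periodic points of small period. There we use the following lemma instead.

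\begin{lemma}\label{lem:periodic}
Let $(f_n)$ be a periodic hyperbolic sequence in $\K$. For all sufficiently large $n$ and all $m$, the word $(f_{m+1},\dots,f_{m+n})$ is flat, and $\CV(f_{k,m})\cap Z(f_{m,m+n})=\emptyset$ for every $k<m$.
\end{lemma}

\begin{proof}
If $p$ is the period, then $J_m$ is the Julia set of the hyperbolic rational map $f_{m,m+p}$. There are only finitely many such maps. Let $\delta$ be as in \eqref{eq:repel}, and suppose that $\dist(z,J_m)\ge e^{-\sqrt n}$. By \eqref{eq:repel}, the orbit of $z$ lies outside $B(J_{m+j},\delta)$ after $j=O(\sqrt n)$ steps. The complement of this neighborhood is a compact subset of the attracting basins, on which derivatives decay at a uniform exponential rate. Hence, with constants $C,a>0$ and for large $n$,
\[
\|Df_{m,m+n}(z)\|\le CL^je^{-a(n-j)}\le e^{-5\sqrt n}.
\]
It follows that $Z(f_{m,m+n})\subset B(J_m,2e^{-\sqrt n})$. For large $n$, this set misses $\CV(f_{k,m})$ by Proposition \ref{prop:trap}. The Julia set of a hyperbolic rational map has upper box dimension less than two; see \cite{PR98} for a more general statement. So the area of this set is $O(e^{-a'\sqrt n})$ for some $a'>0$, which is eventually less than $n^{-2}$.
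\end{proof}

\begin{theorem}\label{th:B}
Let $f\colon X\to\F$ be a system over $\sigma$, and assume one of the following.
\begin{enumerate}[(1)]
\item $X$ is a standard Borel space, $\sigma$ is a Borel automorphism without periodic points, and $f$ is Borel.
\item $X$ is a totally disconnected compact metric space, $\sigma$ is a homeomorphism, and $f$ is continuous. The restriction of $f$ to each periodic orbit is a limit of hyperbolic systems over that orbit.
\end{enumerate}
Then $f$ is a uniform limit of hyperbolic systems which take finitely many values. They are Borel in case (1) and locally constant in case (2).
\end{theorem}

The condition on periodic orbits in (2) is clearly necessary.

\begin{proof}
Let $\Gamma$ be the rotation group if $\F=\Rat_d$, and the translation group otherwise. Take $\eps\le1/2$ so small that the closed $\eps$-neighborhood $\K$ of $f(X)$ in $\F$ is compact. Put $N=N(\K,\eps)$. We construct a hyperbolic system within $2\eps$ of $f$, treating (2) first.

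\emph{Step 1: short periodic orbits.} Let $Y$ be the compact invariant set of points of period at most $N$. We find a locally constant $g\colon X\to\K$ which is within $\eps$ of $f$ and hyperbolic over $Y$.

Let $y\in Y$ have least period $p$. Choose a hyperbolic system $g^y$ over its orbit at distance less than $\eps/2$ from $f$. Since $\sigma^{N!}$ is the identity on $Y$, the point $y$ has arbitrarily small clopen neighborhoods $W$ in $Y$ with $\sigma^pW=W$. Choose $W$ so that $W,\dots,\sigma^{p-1}W$ are disjoint and $f$ varies by less than $\eps/2$ on each of them. Assign the value $g^y_{\sigma^jy}$ to $\sigma^jW$. Finitely many of the invariant clopen sets $\bigcup_j\sigma^jW$ cover $Y$, and at each point we use the first one containing it. This defines $g$ on $Y$. Extend $g$ as a locally constant map to a small clopen neighborhood of $Y$ in $X$. On the rest of $X$, take any locally constant approximation of $f$.

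The sequences $(g_{\sigma^jy})_{j\in\ZZ}$, $y\in Y$, form a finite set $\mathcal S$ of hyperbolic sequences with periods at most $N$. Call a word \emph{tame} if it is empty or occurs in a member of $\mathcal S$. Let $H$ be a multiple of $40$ such that $H/40\ge N$ and Lemma \ref{lem:periodic} applies to all members of $\mathcal S$ for all $n\ge H/40$.

\emph{Step 2: markers.} Let $h(x)$ be the largest $k\in\{0,\dots,H\}$ such that $(g_{\sigma^jx})_{-k\le j<k}$ is tame. Put
\[
\ell(x)=\max\{N,\,h(x)/10\},\qquad X'=\{x: h(x)<H\}.
\]
The functions $h$ and $\ell$ are locally constant, and $\ell\le H/10$. Under one step of $\sigma$ they change by at most $1$ and $1/10$, respectively.

If $x\in X'$ has period $p$, then $p>\ell(x)$. Indeed, $x\notin Y$, so $p>N$. Suppose that $h(x)\ge p$. Then the $p$-periodic sequence $(g_{\sigma^jx})$ agrees at $2p$ consecutive places with a member of $\mathcal S$ of some period $p'<p$. It therefore has period $p'$ and equals that member. This gives $h(x)=H$, a contradiction. Hence $h(x)<p$.

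Say that $x$ and $\sigma^jx$ are \emph{adjacent} to each other if both lie in $X'$ and $1\le j\le\ell(x)$. By the previous paragraph, $X'$ is a union of finitely many clopen sets $W_1,W_2,\dots$, none of which contains a pair of adjacent points. For $i=1,2,\dots$ in turn, select all points of $W_i$ which are not adjacent to a point selected earlier. The set $P$ of selected points is clopen and contains no adjacent pair. Every point of $X'\setminus P$ is adjacent to a point of $P$.

\emph{Step 3: blocks.} Fix $x\in X$, and write $h(j)$ and $\ell(j)$ for the values at $\sigma^jx$. Call $j$ a \emph{marker} if $\sigma^jx\in P$. The markers divide $\ZZ$ into \emph{gaps} $(a,b)$, where $a=-\infty$ and $b=\infty$ are allowed. The properties of $P$ give the following.
\begin{enumerate}[(i)]
\item If $a$ is finite, then $b-a>\ell(a)$.
\item If $a<j<b$ and $h(j)<H$, then either $a$ is finite and $j-a\le\ell(a)$, or $b-j\le\ell(j)$.
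\end{enumerate}
A gap is \emph{deep} if $h(j)=H$ for some $j$ in it, and \emph{ordinary} otherwise.

An ordinary gap is finite by (ii). Put $j=a+\lfloor\ell(a)\rfloor+1$. By (i) and (ii), we have $0\le b-j\le\ell(j)\le\ell(a)+(\ell(a)+1)/10$. Hence $\ell(a)<b-a\le3\ell(a)$. We take the word $(g_{\sigma^jx})_{a\le j<b}$ as one block.

In a deep gap, (ii) shows that at most $H/5$ times $j$ have $h(j)<H$. Hence $h\ge3H/4$ and $\ell\ge3H/40$ throughout the gap and at its finite endpoints. By (i), $b-a>3H/40$. We may therefore cut $(g_{\sigma^jx})_{a\le j<b}$ into blocks with lengths in $[H/40,H/20]$, in such a way that a block next to a marker has length exactly $H/40$. Each of these blocks is tame, and so is the concatenation of two consecutive ones.

In all cases, a block starting at time $j$ has length between $\ell(j)/4$ and $3\ell(j)$. If the next block starts at $j'$, then $|\ell(j')-\ell(j)|\le0.3\,\ell(j)$. The lengths of consecutive blocks thus differ by a factor of at most $12/0.7<20$. All lengths lie in $[N,H]$.

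\emph{Step 4: the perturbation.} Replace the block of each ordinary gap by a flat $\eps/2$-perturbation. Keep the blocks of deep gaps, which are flat by Lemma \ref{lem:periodic}. By the same lemma, \eqref{eq:link} holds with $M_i=\mathrm{id}$ at each junction inside a deep gap. At each marker, Lemma \ref{lem:junction} gives $M_i$ with $|M_i|\le\eps/2$ satisfying \eqref{eq:link}. Post-compose the last map of the preceding block with it. By Proposition \ref{prop:glue}, the new sequence has an $(e^{-\sqrt H}/2,H)$-trap.

Only finitely many words occur as blocks. We fix, independently of $x$, one flat perturbation for each word, and one element of $\Gamma$ for each pair of flat words that can meet at a marker. The cuts in the interior of deep gaps have no effect on the maps. So the new map at time $j$ is given by a fixed function of the values of $g$, $h$, and the indicator of $P$ at the times within $H$ of $j$. It therefore has the form $\tilde g_{\sigma^jx}$, where $\tilde g$ is locally constant and within $2\eps$ of $f$. By Proposition \ref{prop:trap}, $\tilde g$ is hyperbolic. This proves (2).

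For (1), let $g$ be a Borel approximation of $f$ with finitely many values. Take $\mathcal S=\emptyset$, so that $h=0$ and $\ell=N$. Let $A$ run through a countable algebra of Borel sets which separates points. The sets $A\setminus\bigcup_{j=1}^N\sigma^{-j}A$ contain no adjacent pair, and they cover $X$ because $\sigma$ has no periodic points. The selection of Step 2, applied to this countable list, gives a Borel set $P$. Steps 3 and 4 are unchanged and produce a Borel system $\tilde g$.
\end{proof}

\subsection{Bases containing a continuum}
\begin{theorem}\label{th:continuum}
Let $\sigma$ be a homeomorphism of a compact metric space $X$ which is not totally disconnected, and let $d\ge4$. There is a continuous system $X\to\Poly_d$ which is not a uniform limit of continuous hyperbolic systems $X\to\Rat_d$.
\end{theorem}

\begin{proof}
For large $R$ and $t\in[0,3]$, put
\[
P_t(z)=z^2\bigl((1-z/R)^{d-2}+t/R^2\bigr).
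\]
Counted with multiplicity, $P_0$ has $d-2\ge2$ critical points with value $0$. The origin is a simple critical point of $P_3$. Its other finite critical points $z=Rw$ satisfy $(1-w)^{d-3}(dw-2)=6/R^2$. As $R\to\infty$, either $w\to2/d$ and $P_3(z)\to\infty$, or $w\to1$ and $P_3(z)\to3$. For large $R$, all these critical values thus have modulus greater than $2$.

Also $P_t\to z^2$ locally uniformly as $R\to\infty$. Put $A=\{2/3\le|z|\le2\}$. We fix $R$ so large that, in addition, every rational map $g$ close to some $P_t$ is holomorphic near $A$ and satisfies
\[
|g|<2/3\ \text{ on }|z|=2/3,\qquad |g|>2\ \text{ on }|z|=2,\qquad |g'|\ge6/5\ \text{ on }A.
\]

Choose $x_0\ne x_1$ in one connected component of $X$, and a continuous function $t\colon X\to[0,3]$ with $t(x_0)=0$ and $t(x_1)=3$. Suppose that $g$ is a continuous hyperbolic system sufficiently close to $x\mapsto P_{t(x)}$. Consider the orbit $z,\ g_x(z),\ g_{\sigma x}(g_x(z)),\dots$. Call $(x,z)$ \emph{inner} if the first point of this orbit outside $A$ has modulus less than $2/3$, and \emph{outer} if it has modulus greater than $2$. By the first two inequalities, both conditions are open in $X\times\rs$. By the third, an orbit which never leaves $A$ starts in the Julia set.

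By hyperbolicity, $(\sigma x,v)$ is therefore inner or outer for every $v\in\CV(g_x)$. Count, with multiplicity, the critical points of $g_x$ whose value is inner. This number is locally constant in $x$. It is at least $2$ at $x_0$ and equals $1$ at $x_1$, a contradiction.
\end{proof}

\subsection{Relation to the bifurcation radius}
Let $\Omega=\Db(c,r)^{\NN}$, with the product of normalized Lebesgue measures and the one-sided shift $\sigma$. For a bounded Borel function $u\colon\Omega\to\CC$, put $f^u_\omega=Q_{\omega_1+u(\omega)}$. We call $f^u$ \emph{almost everywhere hyperbolic} if the sequences $(f^u_{\sigma^{n-1}\omega})_{n\ge1}$ satisfy \eqref{eq:hyp} with common constants for almost every $\omega$.

For $a\in\CC^n$, write $Q_a=Q_{a_n}\circ\dots\circ Q_{a_1}$. Put
\[
O_n=\{Q_a(0):a\in\Db(c,r)^n\},\qquad O=\bigcup_{n\ge1}O_n .
\]
We need only one property of the bifurcation radius, from \cite[Theorem 4.6]{Wat}. If the interior of $\Db(c,r)$ contains a superattracting parameter, then $r\le\rbif(c)$ if and only if $O$ is bounded.

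\begin{theorem}\label{th:C}
Suppose that the interior of $\Db(c,r)$ contains a superattracting parameter $\tilde c$.
\begin{enumerate}[(1)]
\item If $r\le\rbif(c)$, there are continuous functions $u$ with $\sup|u|$ arbitrarily small such that $f^u$ is hyperbolic.
\item If $r>\rbif(c)$, there is $\eps>0$ such that no $f^u$ with $\sup|u|\le\eps$ is almost everywhere hyperbolic.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $u(\omega)=-\eps(\omega_1-c)$, so that all parameters $c'$ lie in $\Db(c,(1-\eps)r)$. For $z\in O\cup\{0\}$, the Euclidean disk of radius $\eps r$ around $Q_{c'}(z)$ lies in the bounded set $O$. For large $R$, the set $O\cup\{z\in\rs:|z|>R\}$ is therefore a $(t,1)$-trap for all sequences of such parameters, with a common $t>0$. Now apply Proposition \ref{prop:trap}.

(2) Choose $R$ so that $\Db(0,R)$ contains the Julia sets of all sequences with parameters in $\Db(c,r+1)$. We first show that $O_n\supset\Db(0,R)$ for some $n$. Since $O$ is unbounded, some orbit of $0$ tends to infinity. Let $k$ be a large multiple of the period of $0$ under $Q_{\tilde c}$. The connected set $O_k$ contains both $0$ and a point outside the filled Julia set of $Q_{\tilde c}$, so it meets the Julia set of $Q_{\tilde c}$. Hence $O_{k+1}$ contains a neighborhood $W$ of a point of this Julia set. Choose $\delta>0$ with $\Db(\tilde c,\delta)\subset\Db(c,r)$. The exceptional points of $Q_{\tilde c}$ lie in $\{0,\infty\}$, so $Q_{\tilde c}^{\circ j}(W)\supset\{\delta\le|z|\le R\}$ for large $j$. Varying the last parameter, we get $O_n\supset\Db(0,R)$ with $n=k+1+j$.

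We have $Q_a'(0)=0$ for all $a$. By continuity of roots and compactness, there is $\eps\in(0,1)$ with the following property. If $a\in\Db(c,r)^n$ and $\max_j|a_j'-a_j|\le2\eps$, then there is a point $z$ with
\begin{equation}\label{eq:back}
Q_{a'}(z)=Q_a(0),\qquad\|DQ_{a'}(z)\|\le1/2 .
\end{equation}

Suppose that $\sup|u|\le\eps$ and that \eqref{eq:hyp} holds for all $\omega$ in a Borel set $\Omega_0$ of full measure. Applying Fubini's theorem countably many times, we may shrink $\Omega_0$ so that, for every $\omega\in\Omega_0$, the concatenation $w\omega$ lies in $\Omega_0$ for almost every $w\in\Db(c,r)^n$. Write $J_\omega$ for the Julia set of $f^u$ over $\omega$.

Let $\omega\in\Omega_0$ and $y\in J_\omega$. Choose $a\in\Db(c,r)^n$ with $Q_a(0)=y$. Then choose $w$ with $\max_j|w_j-a_j|\le\eps$ and $w\omega\in\Omega_0$. The first $n$ parameters of $f^u$ along $w\omega$ are within $2\eps$ of those of $a$. By \eqref{eq:back}, $y$ has a preimage in $J_{w\omega}$ at which the derivative of these $n$ steps has norm at most $1/2$. Repeating this $i$ times, we find a Julia point over an element of $\Omega_0$ at which the derivative of $in$ steps has norm at most $2^{-i}$. For large $i$ this contradicts \eqref{eq:hyp}.
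\end{proof}

\section{Conclusive discussions}\label{sec:conc}
We end with three open problems. The first concerns the length $N(\K,\eps)$, which we have not tried to optimize. It bounds the period needed to make a given map hyperbolic by a periodic perturbation of size $\eps$. For quadratic polynomials, the classical conjecture asserts that period one is enough.

\begin{ques}
How does the least admissible value of $N$ in the periodic statement of Theorem \ref{th:A} behave as $\eps\to0$?
\end{ques}

Theorem \ref{th:continuum} uses degree at least four in order to move a critical value across an expanding annulus.

\begin{ques}
Does hyperbolicity fail to be dense in degrees two and three over every homeomorphism of a compact metric space which is not totally disconnected?
\end{ques}

Our perturbations may send critical orbits to infinity, so they need not preserve the connectedness of Julia sets.

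\begin{ques}
Is every sequence in $\ell^\infty(\CC)$ with connected Julia sets a limit of hyperbolic sequences with connected Julia sets?
\end{ques}

\end{document}
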